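\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\def\E{\mathbb E}
\def\supp{\operatorname{supp}}

\begin{document}

\title[Shortest stabilizing elements]{Shortest stabilizing elements of
factorization semigroups and irreducible components of Hurwitz space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a non-abelian finite simple group or a symmetric group, and let
$C$ be a conjugacy class generating $G$. We construct a factorization of the
unity into $O(\log|G|/\log|C|)$ factors from $C$ such that any two
factorizations with the same type and lifting invariant become Hurwitz
equivalent after multiplication by it. The implied constant is absolute, and
the order of magnitude is the least possible. For $\mathcal S_d$, this replaces
Kulikov's stabilizing element, whose length is exponential in $d$, by one of
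length $O(d/(d-f_C))$, where $f_C$ is the number of fixed points of an element
of $C$.
\end{abstract}

\maketitle

\section*{Introduction}

We use the language of factorization semigroups from \cite{K1}, \cite{K2}.
Let $G$ be a finite group, let $O\subset G\setminus\{1\}$ be a union of
conjugacy classes, and write $g^h=h^{-1}gh$. The semigroup $S(G,O)$ has
generators $x_g$, $g\in O$, and relations
\begin{equation}\label{rel}
x_g\cdot x_h=x_h\cdot x_{g^h}.
\end{equation}
Its elements are thus the orbits of braid groups on tuples of elements of $O$.
Put $S_G=S(G,G\setminus\{1\})$. An element $s=x_{g_1}\cdots x_{g_n}$ has
\emph{length} $ln(s)=n$ and \emph{product} $\alpha(s)=g_1\cdots g_n$, and it
defines the subgroup $G_s=\langle g_1,\dots,g_n\rangle$. Its \emph{type}
$\tau(s)$ records the number of factors in each conjugacy class. We call $s$
\emph{closed} if $\alpha(s)=1$.

The product can be refined as follows (see \cite{Wo}). Fix a Schur cover
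$\widehat G\to G$, with kernel $H_2(G,\mathbb Z)$. Let $H_O$ be the subgroup of
this kernel generated by the commutators $[\widehat z,\widehat g]$ of lifts of
commuting elements $z\in G$ and $g\in O$. For each class in $O$, fix a class of
$\widehat G/H_O$ lying over it; the projection between the two is bijective.
Multiplying the lifted factors gives a homomorphism
$$\omega_O:S(G,O)\to\widehat G/H_O,$$
called the \emph{lifting invariant}.

If $s_1\cdot u=s_2\cdot u$, then $\tau(s_1)=\tau(s_2)$ and
$\omega_O(s_1)=\omega_O(s_2)$, where $O$ is the union of the classes occurring
in $s_1\cdot u$. We call $u$ \emph{$\omega$-stabilizing} if the converse holds
for all $s_1,s_2\in S_G$. If equality of types and products is already
sufficient, then $u$ is \emph{stabilizing} in the sense of \cite{K1}.

Kulikov \cite{K1} showed that for the symmetric group $\mathcal S_d$ there is a
stabilizing element consisting of $3(d-1)$ transpositions. In \cite{K2} he
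constructed one with factors in any class $C$ of odd permutations having
$f_C\geq2$ fixed points. Its length exceeds $3^{d-3}$. For general groups,
stable classification goes back to Conway and Parker; see \cite{FV}, \cite{K3},
\cite{Wo}, \cite{Lo}. The number of additional factors obtained there comes
from finiteness arguments for a fixed group. We determine the order of the
least possible length, uniformly in the group and in the class.

\emph{In all that follows, $G$ is a non-abelian finite simple group or
$\mathcal S_d$ with $d\geq5$, and $T=[G,G]$.}

\begin{thm}\label{main}
There is an absolute constant $c_0$ with the following property. For every $G$
and every conjugacy class $C$ generating $G$, the semigroup $S(G,C)$ contains a
closed $\omega$-stabilizing element $u$ with
$$ln(u)\leq c_0\,\frac{\log|G|}{\log|C|}.$$
Every $\omega$-stabilizing element of $S(G,C)$ has length at least
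$c_0^{-1}\log|G|/\log|C|$.
\end{thm}

Liebeck and Shalev \cite{LS} proved that there is an absolute constant $c_1$
such that, for any conjugation invariant subset $B$ of $T$ with $|B|>1$,
\begin{equation}\label{LS}
B^m=T\qquad\text{for all } m\geq c_1\log|T|/\log|B|.
\end{equation}
So the number of factors that guarantees the existence of factorizations also
guarantees, up to a constant multiple, their uniqueness after stabilization.
In particular, every $G$ has an $\omega$-stabilizing element of absolutely
bounded length.

\begin{cor}\label{sym}
Let $C\subset\mathcal S_d$ be a class of odd permutations with $f_C\geq2$. The
least length of a stabilizing element with factors in $C$ lies between
$d/(d-f_C)$ and an absolute constant times $d/(d-f_C)$.
\end{cor}

Stabilization cannot be omitted here, as Wajnryb's example in $\mathcal S_8$
shows \cite{Wa}. We derive Theorem \ref{main} from the following cancellation
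theorem.

\begin{thm}\label{cancel}
For each $\varepsilon>0$ there is an integer $k$, independent of $G$, with the
following property. Let $u=u'\cdot u''\in S_G$ be a closed element such that
\begin{itemize}
\item[$(i)$] $G_u=G$, and the class of each factor of $u$ generates $G$;
\item[$(ii)$] the element $\alpha(u')$ has at least $|T|^{\varepsilon}$
conjugates under $T$.
\end{itemize}
If $s_1,s_2\in S_G$ and $s_1\cdot u^N=s_2\cdot u^N$ for some $N$, then
$s_1\cdot u^k=s_2\cdot u^k$.
\end{thm}

Let $\mathrm{HUR}^G_t(\mathbb P^1)$ be the Hurwitz space of connected
$G$-coverings of $\mathbb P^1$ with monodromy type $t$. Its irreducible
components correspond to the closed elements $s$ with $G_s=G$ and $\tau(s)=t$
(see \cite{FV}, \cite{K1}). We call a component \emph{$k$-degenerate along $C$}
if
$$s=s_0\cdot(x_g\cdot x_{g^{-1}})^k,\qquad g\in C,\quad G_{s_0}=G.$$
This means that $k$ pairs of branch points, with monodromies in $C$ and
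$C^{-1}$, can collide and cancel while the covering curve stays irreducible.

\begin{thm}\label{hur}
There is an absolute constant $c_2$ with the following property. If $C$
generates $G$ and $k\geq c_2\log|G|/\log|C|$, then for any type $t$ the
components of $\mathrm{HUR}^G_t(\mathbb P^1)$ that are $k$-degenerate along $C$
have pairwise distinct lifting invariants.
\end{thm}

Theorem \ref{hur} does not assert that every component is degenerate, and we do
not find the least number of branch points forcing this. By the pigeonhole
argument of \cite[Section 2]{K2}, an element $s$ with $G_s=G$ is divisible by a
given $u\in S(G,C)$ once it has more than $n_C|C|+ln(u)$ factors in $C$, where
$n_C$ is the order of the elements of $C$. Hence Corollary \ref{sym} replaces
the exponential term in the irreducibility bound of \cite{K2} by
$O(d/(d-f_C))$.

The main step is to conjugate arbitrarily many factors independently while
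using only a bounded number of copies of $u$. Each conjugation is split into
conjugations by elements of a small class. The error made by each of these is
absorbed by one \emph{random} factorization of bounded length, which stays
uniformly distributed and can therefore be used again. Conjugation of closed
subwords is a standard device (\cite{FV}, \cite{K1}), and treating subwords as
letters is the idea of \cite{K2}. Averaging over Dehn twists is borrowed from
the ergodic theory of character varieties \cite{Go}, and Claim \ref{descent} is
modelled on connectivity arguments for arc complexes. The proof uses the
classification of finite simple groups.

\section{Braid orbits of random factorizations}

Let $K$ be a nontrivial conjugacy class of $T$ and let $h\geq1$. The pure braid
group acts on the set $\Omega=K\times T^{3h}$ of tuples $(s,g_1,\dots,g_{3h})$.
The full twist on several consecutive entries conjugates each of them by their
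product. For an orbit $\mathcal O$, let $p_{\mathcal O}$ be the distribution of
the first entry of a uniform element of $\mathcal O$. Put
$$\eta(K,h)=\E\sum_{s\in K}\bigl|p_{\mathcal O}(s)-1/|K|\bigr|,$$
where $\mathcal O$ is the orbit of a uniform element of $\Omega$.

\begin{claim}\label{coupling}
For any $s,s'\in K$ there is a pair of random vectors $R,R'$, each uniform on
$T^{3h}$, such that $(s,R)$ and $(s',R')$ lie in the same orbit with
probability at least $1-\eta(K,h)$.
\end{claim}

\begin{proof}
The $\ell^1$-distance between the law of the orbit of $(s,R)$ and the law of
$\mathcal O$ is $\E\bigl||K|p_{\mathcal O}(s)-1\bigr|$. Simultaneous
conjugation permutes the orbits, so this number does not depend on $s$. It
therefore equals its mean over $s$, which is $\eta(K,h)$. Hence the laws of the
orbits of $(s,R)$ and $(s',R')$ are at total variation distance at most
$\eta(K,h)$. Couple the two orbits optimally, and then choose $R$ and $R'$
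conditionally on them.
\end{proof}

For $z\in T$, let $\mu(z)$ be the maximum of $|\chi(z)|/\chi(1)$ over the
nontrivial irreducible characters of $T$. Let $\overline\mu(a)$ be the mean of
$\mu$ over the cyclic group $\langle a\rangle$, and let $\delta$ be the mean of
$\overline\mu$ over $T$. For a nontrivial irreducible representation $V$, the
space $V^a$ of vectors fixed by $a$ satisfies
$\dim V^a/\dim V\leq\overline\mu(a)$.

\begin{claim}\label{mix}
Let $A\subset T$ be a conjugation invariant set of density $p>0$. Suppose that
the mean of $\dim V^a/\dim V$ over $a\in A$ is at most $\theta$ for each
nontrivial irreducible constituent $V$ of $\mathbb C[K]$. Then
$$\eta(K,h)\leq 2h\sqrt{\delta\,(p^{-1}-1)}+\sqrt{|K|\,\theta^h}.$$
\end{claim}

\begin{proof}
Let $\psi(s,\mathcal O)$ be the sign of $p_{\mathcal O}(s)-1/|K|$, and let
$\Psi$ be $\psi$ minus its mean over $s\in K$. We regard $\Psi$ as a function
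on $\Omega$. Then $|\Psi|\leq2$ and $\eta(K,h)=\E\Psi$.

The partial products $y_i=sg_1\cdots g_i$, $1\leq i\leq 3h$, are uniform on $T$
and independent of each other and of $s$. Put
$$f=p^{-1}\mathbf 1_A,\qquad a_j=y_{3j-1},\qquad F=\prod_{j=1}^h f(a_j).$$

We first compare $\E\Psi$ with $\E(F\Psi)$. The full twist on
$(g_{3j-1},g_{3j})$ preserves $\Psi$, and among the $y_i$ it changes only
$a_j$. Averaging $F$ over the group generated by these $h$ twists gives
$\prod_j f_j$, where
$$f_j=\frac1{|\langle b\rangle|}\sum_{z\in\langle b\rangle}f(yg^z),\qquad
y=y_{3j-2},\quad g=g_{3j-1},\quad b=g_{3j-1}g_{3j}.$$
The $f_j$ are independent, non-negative and of mean $1$, and the elements
$y,g,b$ are independent and uniform. Write $f-1=\sum_{\chi\ne1}c_\chi\chi$, so
that $\sum|c_\chi|^2=p^{-1}-1$. Averaging is an orthogonal projection. So, for
$z$ uniform in $\langle b\rangle$, integration over $y$ and then over $g$ gives
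\begin{align*}
\E(f_j-1)^2&=\E\,(f(yg)-1)(f(yg^z)-1)
=\sum_\chi|c_\chi|^2\,\E\frac{\chi(g^{-1}g^z)}{\chi(1)}\\
&=\sum_\chi|c_\chi|^2\,\E\frac{|\chi(z)|^2}{\chi(1)^2}\leq\delta\,(p^{-1}-1).
\end{align*}
Consequently
$$|\E\Psi-\E(F\Psi)|\leq2\,\E\Bigl|1-\prod_jf_j\Bigr|
\leq2\sum_j\E|f_j-1|\leq 2h\sqrt{\delta\,(p^{-1}-1)}.$$

Next, let $t_j$ be the full twist on $(s,g_1,\dots,g_{3j-1})$. It conjugates
$s,a_1,\dots,a_{j-1}$ by $a_j$ and fixes $a_j,\dots,a_h$. Thus it preserves the
uniform measure, the orbit and $F$. Apply $t_1^{e_1},\dots,t_h^{e_h}$ in this
order, with independent exponents uniform in $\{1,\dots,|T|\}$. The first entry
then has the law
$$\pi=P_{a_h}\cdots P_{a_1}\mathbf 1_{\{s\}},$$
where $P_a$ is the orthogonal projection of $\mathbb C[K]$ onto the vectors
fixed by $a$. Denoting the uniform law on $K$ by $\pi_0$, we get
$\E(F\Psi)\leq\E(F\,\|\pi-\pi_0\|_1)$.

Under the probability measure with density $F$, the $a_j$ are uniform on $A$
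and independent of each other and of $s$. The mean of $P_a$ over $A$ commutes
with $T$, so it acts on each nontrivial constituent as a scalar not exceeding
$\theta$. Since $\|P_av\|_2^2=\langle P_av,v\rangle$, induction gives
$\E(F\,\|\pi-\pi_0\|_2^2)\leq\theta^h$. The Cauchy--Schwarz inequality
completes the proof.
\end{proof}

To apply Claim \ref{mix} we need three facts about groups of Lie type. Let $T$
be the simple quotient of $\widetilde T=\mathbf G^F$, where $\mathbf G$ is
simple and simply connected of rank $r$, and $F$ is a Steinberg endomorphism
with parameter $q$. The letters $c,c'$ denote positive absolute constants,
which may change from one occurrence to the next.

(a) Larsen and Tiep \cite[Theorem A]{LT} proved that
$|\chi(z)|\leq\chi(1)^{1-c\log|z^T|/\log|T|}$. We have $|T|\leq q^{c'r^2}$, and
$\chi(1)\geq q^{cr}$ for $\chi\neq1$ by \cite{LaS}. Therefore
$\mu(z)\leq|z^T|^{-c/r}$. The bound on character degrees also gives
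$|z^T|\geq q^{cr}$ for $z\neq1$.

(b) Let $T$ be classical, with natural module of large dimension $n$. Let
$\supp z$ be the codimension of the largest eigenspace of a lift of $z$, over
the algebraic closure. Then
$$q^{cn\supp z}\leq|z^T|\leq q^{c'n\supp z}$$
by \cite[Section 6]{LT}, and so $\mu(z)\leq q^{-c\supp z}$. The group
$\widetilde T$ contains $SL_e(q)$, $e=\lfloor n/2\rfloor-1$, acting by the sum
of its standard module, the dual module and a trivial module. Even permutation
matrices in this subgroup give a nontrivial element of $T$ of support at most
$4$, and an involution of support at least $e-3$.

(c) The semisimple part of a uniform element of $\widetilde T$ is distributed,
up to conjugacy, as a uniform element of a maximal torus of type $w$, where $w$
is uniform in the Weyl group. Indeed, by two theorems of Steinberg, the
centralizer of a semisimple element has as many rational unipotent elements as
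$F$-stable maximal tori; see \cite{NP}.

\begin{claim}\label{est}
For each $\varepsilon>0$ there is $h_0$ with the following property. Every
non-abelian simple group $T$ with $|T|>h_0$ has a class $K$ for which there are
integers $h\leq h_0$ and $N$ with $K^N=T$ and $hN\eta(K,h)<\varepsilon$.
\end{claim}

\begin{proof}
\emph{Alternating groups.} Let $T=\mathcal A_d$ with $d$ large. Take for $K$
the class of $3$-cycles, and put $N=d$ and $A=T$. The nontrivial constituents
of $\mathbb C[K]$ are restrictions of characters $\chi^\lambda$ of
$\mathcal S_d$ with $j=d-\lambda_1\in\{1,2,3\}$. Let $X_i(z)$ be the number of
$i$-cycles of $z$, and give $X_i$ weight $i$. Then $\chi^\lambda$ is a
polynomial of weighted degree $j$ in the $X_i$, with coefficients independent
of $d$ \cite[I.7, Example 14]{M}, and $\chi^\lambda(1)\geq cd^j$. Since
$X_2,X_3\leq d$, it follows that
$$|\chi^\lambda(z)|/\chi^\lambda(1)\leq c'\,(X_1(z)+\sqrt d)/d.$$
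The mean of $X_1$ over $\langle a\rangle$ is the number of cycles of $a$, whose
mean over $T$ is $O(\log d)$. So we can take $\theta=O(d^{-1/2})$. As
$|K|\leq d^3$, Claim \ref{mix} gives $\eta(K,12)=O(d^{-3/2})$, which suffices.

\emph{Classical groups of large rank.} Let $K$ be a nontrivial class of support
at most $4$. Then $|K|\leq q^{c'r}$, and by \eqref{LS} we can take $N\leq c'r$.

Suppose that a lift of $a\in T$ has an eigenvalue of order at least $q^\ell$.
At most $2q^{\ell/2}$ elements have degree at most $\ell/4$ over
$\mathbb F_{q^2}$, and the characteristic polynomials have coefficients in this
field. So, with probability at least $1-2q^{-\ell/2}$, a random power of the
lift has more than $\ell/4$ distinct eigenvalues. Such a power has support at
least $\ell/4-1$. By (b), $\overline\mu(a)\leq q^{-c\ell}$ if $\ell$ is large.

The element $w$ in (c) determines a uniform permutation of $r$ or $r+1$
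symbols. Suppose that this permutation has a cycle of length $l\geq\sqrt r$.
By the standard description of maximal tori, some weight of the natural module
maps the torus onto a cyclic group of order at least
$(q^l-1)/(q+1)\geq q^{l/2}$. At most $q^{l/4}$ elements of this group have
order less than $q^{l/8}$. Hence, conditionally on $w$,
\begin{equation}\label{good}
\overline\mu(a)\leq q^{-cl}\quad\text{with probability at least }1-q^{-l/4}.
\end{equation}

A cycle longer than $r/2$ occurs with probability at least $1/2$. So, for a
suitable $c$, the set $A=\{a:\overline\mu(a)\leq q^{-cr}\}$ has density at
least $1/4$, and we can take $\theta=q^{-cr}$.

To bound $\delta$, expose the cycles one at a time. While at least $2\sqrt r$
symbols remain, the next cycle is shorter than $\sqrt r$ with probability at
most $1/2$. So all cycles are shorter than $\sqrt r$ with probability at most
$2^{2-\sqrt r}$. Together with \eqref{good}, this gives
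$\delta\leq2^{-c\sqrt r}$.

Choose an absolute constant $h$ with $|K|\theta^h\leq q^{-r}$. By Claim
\ref{mix}, $hN\eta(K,h)\leq c'r\,2^{-c\sqrt r}$. This is less than
$\varepsilon$ when $r$ exceeds some $r_0=r_0(\varepsilon)$.

\emph{Groups of Lie type of rank $r\leq r_0$.} We take $r_0\geq8$ and may
assume that $q$ is large. Let $K$ be any nontrivial class and put $A=T$. By (a)
and \eqref{LS}, $N$ is bounded in terms of $r_0$, and $\mu(z)\leq q^{-c}$ for
$z\neq1$.

A maximal torus has at least $(q-1)^r$ elements. At most $j^r$ of them have
order $j$, so at most $q^{(r+1)/4}\leq q^{r/2}$ have order at most $q^{1/4}$.
The centre of $\widetilde T$ has bounded order. Hence, by (c), the mean of
$1/|\langle a\rangle|$ over $T$ is $O(q^{-1/4})$, with a constant depending on
$r_0$. Thus we can take $\theta=q^{-c}$ for large $q$. For a suitable $h$
depending only on $r_0$, Claim \ref{mix} gives $\eta(K,h)\leq q^{-1}$.

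These three cases cover all but finitely many non-abelian finite simple groups.
\end{proof}

\section{Proof of Theorem \ref{cancel}}

Let $s^g$ denote the result of conjugating all factors of $s$ by $g$. Relations
\eqref{rel} give $s_1\cdot s_2=s_2\cdot s_1^{\alpha(s_2)}$. Applying this
twice, we obtain
\begin{equation}\label{push}
x_g\cdot b=x_{g'}\cdot b^{g'},\qquad\text{where } g'=g^{\alpha(b)}.
\end{equation}
A closed element $v$ is central, and $x_g\cdot v=v\cdot x_g=x_g\cdot v^g$.
Hence $s\cdot v=s\cdot v^g$ for all $g\in G_s$.

Let $\overline S(G,O)$ be the quotient of $S(G,O)$ by the relations $v=v^g$,
where $v$ is closed and $g\in G$, and define $\overline S_G$ similarly. We have
just seen that \emph{an equality in $\overline S_G$ becomes an equality in
$S_G$ after multiplication by any $s$ with $G_s=G$}.

If the elements $v_i'\cdot v_i''$ are closed, then centrality gives
\begin{equation}\label{nest}
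\prod_{i=1}^n(v_i'\cdot v_i'')=v_1'\cdots v_n'\cdot v_n''\cdots v_1''.
\end{equation}
Finally, a word cut into consecutive blocks can be transformed as if each block
$b$ were the letter $x_{\alpha(b)}$. This applies both to braid moves and to
conjugations of closed subwords.

Fix a class $D$ of involutions in $T$ with $|D|\geq|T|^c$. For alternating
groups, take involutions with at most three fixed points. For classical groups
of large rank, use (b). In the remaining cases any class of involutions will
do. By \eqref{LS}, $D^m=T$ for an absolute constant $m$. The element
$e=x_g\cdot x_g$ of $\overline S(T,D)$ is central and does not depend on
$g\in D$.

\begin{claim}\label{regen}
There is an absolute constant $k_1$ such that for each $v\in\overline S(T,D)$
of length $2k_1+2$ we have $v\cdot e^{k_1}=w\cdot e^{k_1+1}$ for some
$w\in\overline S(T,D)$.
\end{claim}

\begin{proof}
If the assertion holds for some $k_1$, then it holds for all larger ones. So it
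suffices to find a bounded $k_1$ for each $T$ separately. Apply Claim \ref{est}
with $\varepsilon=1/(5m)$. If $|T|\leq h_0$, take $k_1=h_0$. Then $v$ has two
equal factors, and so it is divisible by $e$.

Otherwise, let $K,h,N$ be as in Claim \ref{est}, and put $k_1=(3h+1)m$. By
\eqref{nest} and the equality $D^m=T$, we can write $e^m=v'\cdot v''$ with any
prescribed $\alpha(v')$. Therefore, for any $R\in T^{3h}$,
\begin{equation}\label{state}
v\cdot e^{k_1}=v\cdot b\cdot b_0\cdot b_1\cdots b_{3h}\cdot w_0,
\end{equation}
where $b\cdot b_0$ is closed, $\alpha(b_0)\in K$, and
$(\alpha(b_1),\dots,\alpha(b_{3h}))=R$.

We now describe a \emph{step}, which conjugates one chosen letter of $v$ by a
chosen $t\in K^{-1}$. Conjugate $b\cdot b_0$ so that $\alpha(b)=t$, and place
it just after that letter. Apply \eqref{push}, and move both blocks back past
the remaining letters of $v$, leaving those letters unchanged. The two blocks
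now have products $(s')^{-1}$ and $s$, where $s,s'\in K$ depend on the word
$v$, the chosen letter and $t$, but \emph{not on $R$}. Suppose that $(s,R)$ and
$(s',R')$ lie in one pure braid orbit. Apply the corresponding braid to the
blocks $b_0,\dots,b_{3h}$. The result again has the form of the right side of
\eqref{state}, with the modified word $v$ and with $R'$ in place of $R$.

Since $(K^{-1})^N=T$, a sequence of $(k_1+1)N$ such conjugations makes the
$2i$th letter of $v$ equal to the $(2i-1)$th for every $i$. Fix such a
sequence. It determines pairs $(s_j,s_j')$ for $1\leq j\leq(k_1+1)N$. Glue the
couplings of Claim \ref{coupling} along their uniform marginals. We obtain
random vectors $R_0,R_1,\dots$ such that, for each $j$, the tuples
$(s_j,R_{j-1})$ and $(s_j',R_j)$ lie in different orbits with probability at
most $\eta(K,h)$. But
$$(k_1+1)N\eta(K,h)\leq5mhN\eta(K,h)<1.$$
So, for some choice of $R_0,R_1,\dots$, all the steps can be carried out. They
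transform $v$ into $e^{k_1+1}$.
\end{proof}

Now let $u$ satisfy the hypotheses of Theorem \ref{cancel}. Apply \eqref{LS} to
the square of the set $\alpha(u')^T$, which is a subset of $T$, and use
\eqref{nest}. We see that some power of $u$, with exponent bounded in terms of
$\varepsilon$, splits in $\overline S_G$ into two blocks with products in $D$.
It suffices to prove the theorem for this power. So we assume from now on that
$u$ itself splits in this way. Put $k_2=2k_1+1$.

\begin{claim}\label{convert}
If $n\geq1$ and $\tau(v)=n\tau(u)$, then $v\cdot u^{k_2}=w\cdot u^n$ in
$\overline S_G$ for some $w$.
\end{claim}

\begin{proof}
Regard $u^{k_2}$ as a word in blocks with products in $D$. It consists of
$k_1+1$ closed pairs of blocks and $2k_1$ further blocks. By \eqref{push}, one
closed pair can be used to conjugate any letter of $v$ by any element of $D$.
After its two blocks are moved back to the right of $v$, there are $k_1$ closed
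pairs and $2k_1+2$ further blocks. Claim \ref{regen}, applied to the blocks,
restores $k_1+1$ closed pairs. So the operation can be repeated indefinitely.

As $D$ generates $T$, we can conjugate the letters of $v$ independently by
arbitrary elements of $T$. By $(i)$, each factor $g$ of $u$ satisfies
$G=T\langle g\rangle$, so its $G$-class is a single $T$-orbit. Reorder the
letters of $v$ by braid moves so that their classes match those of $u^n$. We
can then turn $v$ into $u^n$.
\end{proof}

Put $k=k_2+1$, $n=2k$ and $z=u^k$. Multiplying the equality of Claim
\ref{convert} by $u$, we find for each $v$ of type $n\tau(u)$ an element $w$
such that
\begin{equation}\label{short}
v\cdot z=w\cdot u^{k+1}\cdot z\qquad\text{in } S_G.
\end{equation}
We call any such $w$ a \emph{shortening} of $v$. Theorem \ref{cancel} follows
by descending induction from the next claim.

\begin{claim}\label{descent}
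If $N\geq3n$ and $s_1\cdot u^N=s_2\cdot u^N$, then
$s_1\cdot u^{N-1}=s_2\cdot u^{N-1}$.
\end{claim}

\begin{proof}
Let $Z$ be a word representing $s_1\cdot u^N$, and let $J$ be a set of its
positions. Let $Z_J$ be the subword on $J$. Let $Z^J$ be the complementary
subword, with each letter conjugated by the product of the letters of $Z_J$
lying to its right. Moving the letters in $J$ to the left gives
$Z=Z_J\cdot Z^J$ in $S_G$. If $J\subset I$ and $Y=(Z_I)^J$, then the same rule,
applied to $Z_I$ and to $Z^J$, gives
\begin{equation}\label{sort}
Z_I=Z_J\cdot Y,\qquad Z^J=Y\cdot Z^I.
\end{equation}

Call $J$ \emph{admissible} if $\tau(Z_J)=n\tau(u)$. For an admissible $J$ and a
shortening $w$ of $Z_J$, consider the element
$$\Phi=w\cdot Z^J\cdot z.$$
We show that $\Phi$ depends neither on $J$ nor on $w$. Let $J'$ be an
admissible set disjoint from $J$, let $I$ be the complement of $J'$, and let
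$w'$ be a shortening of $Z^I$. Since $u$ and $z$ are central, \eqref{short} and
\eqref{sort} give
$$\Phi=w\cdot Y\cdot Z^I\cdot z=w\cdot Y\cdot w'\cdot u^{k+1}\cdot z
=Z_J\cdot Y\cdot w'\cdot z=Z_I\cdot w'\cdot z.$$
The last expression depends only on $J'$ and $w'$. As $N\geq3n$, any two
admissible sets are disjoint from a third one. Hence $\Phi=\Phi(Z)$ depends
only on the word $Z$.

Suppose that $Z'$ is obtained from $Z$ by one relation \eqref{rel}. Choose an
admissible $J$ avoiding the two positions involved. Then $Z'_J=Z_J$, and
$(Z')^J$ differs from $Z^J$ by one relation \eqref{rel}. Thus
$\Phi(Z')=\Phi(Z)$, and $\Phi$ depends only on the element of $S_G$
represented by $Z$.

Now take $Z=u^n\cdot s_i\cdot u^{N-n}$, let $J$ be the set of positions of the
initial $u^n$, and let $w=u^{n-k-1}$. Then $\Phi=s_i\cdot u^{N-1}$ for both
$i=1$ and $i=2$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{hur}}

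We use the Conway--Parker theorem in the following form
\cite[Theorems 2.5 and 3.1]{Wo}. Let $O$ generate $G$, and let
$t_1,t_2\in S(G,O)$ satisfy $G_{t_1}=G_{t_2}=G$, $\tau(t_1)=\tau(t_2)$ and
$\omega_O(t_1)=\omega_O(t_2)$. If every class of $O$ occurs in $t_1$
sufficiently often, then $t_1=t_2$. We need a variant in which some classes
occur only a few times (compare \cite{Lo}).

\begin{claim}\label{stable}
Let $u$ be a closed element satisfying $(i)$. Suppose that
$\tau(s_1)=\tau(s_2)$ and $\omega_O(s_1)=\omega_O(s_2)$, where $O$ is the union
of the classes occurring in $s_1\cdot u$. Then $s_1\cdot u^N=s_2\cdot u^N$ for
some $N$.
\end{claim}

\begin{proof}
Let $O'$ be the union of the classes occurring in $u$. Choose the lifts
defining $\omega_{O'}$ compatibly with those defining $\omega_O$. By $(i)$ and
\eqref{nest}, for each $y\in G$ some power of $u$ can be written as
$v'\cdot v''$ with $v',v''\in S(G,O')$ and $\alpha(v')=y$. By \eqref{push}, we
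can therefore conjugate the letters of $s_2$ one at a time. This gives
$$s_2\cdot u^N=s_1\cdot t,\qquad t\in S(G,O'),\quad\tau(t)=N\tau(u).$$
Here $\omega_O(t)=\omega_O(u^N)$. So $\omega_{O'}(t)$ and $\omega_{O'}(u^N)$
differ by an element of the finite central subgroup $H_O/H_{O'}$. This subgroup
is generated by the commutators $[\widehat y,\widehat g]$, where $x_g$ is a
letter of $s_1$ and $y$ commutes with $g$.

For such $g$ and $y$, choose $v',v''$ as above. Formula \eqref{push} gives
$$s_1\cdot v'\cdot v''=s_1\cdot(v')^g\cdot v''.$$
The element $(v')^g\cdot v''$ is closed, and its invariant $\omega_{O'}$ is
that of $v'\cdot v''$ multiplied by $[\widehat y,\widehat g]$. So, after
increasing $N$, we can arrange that $\omega_{O'}(t)=\omega_{O'}(u^N)$. The
Conway--Parker theorem now gives $t\cdot u^M=u^{N+M}$ for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply \eqref{LS} to $C^2\subset T$. We get $C^L=T$ for an even
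$L\leq c'\log|G|/\log|C|$. Choose two generators $a,b$ of $T$ and an element
$g\in D$. Let $u_0\in S(G,C)$ be a product of four words of length $L$ whose
products are $g$, $a$, $b$ and $(gab)^{-1}$. The group $G_{u_0}$ contains $T$
and an element of $C$, so it equals $G$. Thus $u_0$ satisfies the hypotheses of
Theorem \ref{cancel} with an absolute $\varepsilon$. By that theorem and Claim
\ref{stable}, $u_0^k$ is $\omega$-stabilizing for an absolute constant $k$.

Conversely, let $u\in S(G,C)$ be $\omega$-stabilizing. Suppose that $G_u\neq G$.
Take a factor $g$ of $u$ and an element $g'\in C\setminus G_u$, and put
$M=|\widehat G|$. The elements $x_g^M$ and $x_{g'}^M$ have the same type and
lifting invariant, but their products with $u$ define different subgroups. This
contradiction shows that $G_u=G$.

If $G$ is $\mathcal A_d$ or $\mathcal S_d$, put $j=d-f_C$. Every point is moved
by some factor of $u$, so $ln(u)\geq d/j$. The centralizer of a permutation of
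$j$ points without fixed points has order at most $j^{j/2}$. Hence
$$\tfrac12(d/9)^{j/2}\leq|C|\leq d^j,$$
and $d/j$ has the same order as $\log|G|/\log|C|$.

If $G$ is classical of large dimension $n$, then the factors of $u$ have no
common eigenvector. So $ln(u)\geq n/\supp g$ for $g\in C$. By (b), this has the
same order as $\log|G|/\log|C|$. For all other groups, $\log|G|/\log|C|$ is
bounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sym}]
An element of $C$ commutes with the transposition of two of its fixed points.
Lifts of disjoint odd permutations do not commute in a Schur cover of
$\mathcal S_d$. So $H_O=H_2(\mathcal S_d,\mathbb Z)\simeq\mathbb Z/2$ and
$\omega_O=\alpha$ whenever $C\subset O$. It remains to apply Theorem \ref{main}
and the estimates just obtained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hur}]
Write $u_0=x_{g_1}\cdots x_{g_{4L}}$ and put
$$u_1=u_0\cdot x_{g_{4L}^{-1}}\cdots x_{g_1^{-1}}.$$
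By Theorem \ref{cancel} and Claim \ref{stable}, $u_1^{k_3}$ is
$\omega$-stabilizing for an absolute constant $k_3$. By \eqref{nest},
$u_1=(x_g\cdot x_{g^{-1}})^{4L}$ in $\overline S_G$ for every $g\in C$. If
$k\geq4Lk_3$, then a component that is $k$-degenerate along $C$ therefore has
the form $s\cdot u_1^{k_3}$. For two such components with the same type and
lifting invariant, the corresponding elements $s$ also have the same type and
lifting invariant. Hence the two components coincide.
\end{proof}

\begin{thebibliography}{LaS}

\bibitem[FV]{FV} M. Fried, H. V\"olklein, \emph{The inverse Galois problem and
rational points on moduli spaces}, Math. Ann. 290 (1991), 771--800.

\bibitem[Go]{Go} W. Goldman, \emph{Ergodic theory on moduli spaces}, Ann. of
Math. 146 (1997), 475--507.

\bibitem[K1]{K1} Vik. S. Kulikov, \emph{Factorization semigroups and
irreducible components of Hurwitz space}, arXiv:1003.2953.

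\bibitem[K2]{K2} Vik. S. Kulikov, \emph{Factorization semigroups and
irreducible components of Hurwitz space. II}, arXiv:1011.3619.

\bibitem[K3]{K3} Vik. S. Kulikov, \emph{Factorizations in finite groups},
arXiv:1105.1939.

\bibitem[LaS]{LaS} V. Landazuri, G. Seitz, \emph{On the minimal degrees of
projective representations of the finite Chevalley groups}, J. Algebra 32
(1974), 418--443.

\bibitem[LT]{LT} M. Larsen, P. H. Tiep, \emph{Uniform character bounds for
finite classical groups}, Ann. of Math. 200 (2024), 1--70; arXiv:2403.09046.

\bibitem[LS]{LS} M. Liebeck, A. Shalev, \emph{Diameters of finite simple
groups: sharp bounds and applications}, Ann. of Math. 154 (2001), 383--406.

\bibitem[Lo]{Lo} M. L\"onne, \emph{Branch stabilisation for the components of
Hurwitz moduli spaces of Galois covers}, arXiv:1904.12917.

\bibitem[M]{M} I. G. Macdonald, \emph{Symmetric functions and Hall
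polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[NP]{NP} A. Niemeyer, C. Praeger, \emph{Estimating proportions of
elements in finite groups of Lie type}, J. Algebra 324 (2010), 122--145.

\bibitem[Wa]{Wa} B. Wajnryb, \emph{Orbits of Hurwitz action for coverings of a
sphere with two special fibers}, Indag. Math. (N.S.) 7 (1996), 549--558.

\bibitem[Wo]{Wo} M. M. Wood, \emph{An algebraic lifting invariant of Ellenberg,
Venkatesh, and Westerland}, Res. Math. Sci. 8 (2021), Paper No. 21.

\end{thebibliography}

\end{document}
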